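\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sU}{\mathscr{U}}
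\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\pt}{\mathrm{pt}}
\setenumerate{label=(\arabic*),font=\normalfont}

\title[Fano manifolds homeomorphic to $\LG(m,2m)$]{Fano manifolds homeomorphic to Lagrangian Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Fano manifold homeomorphic to the Lagrangian Grassmannian $\LG(m,2m)$ is isomorphic to it if it is covered by lines, or if its minimal rational curves through a general point form a connected family, or if $m\leq 4$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the following problem.

\begin{problem}\label{prob}
Let $X$ be a Fano manifold homeomorphic to an irreducible Hermitian symmetric space $S$ of compact type. Is $X$ isomorphic to $S$?
\end{problem}

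The answer is yes for projective spaces, by Hirzebruch and Kodaira \cite{HK}, and for quadrics of dimension at least three, by Brieskorn \cite{Br}. See \cite{To,Li} for later developments. In both cases the Riemann--Roch theorem determines the Fano index, and the index determines the manifold. The second step is not available for the other spaces $S$. For them, Hwang and Mok \cite{HM1} gave a positive answer when $X$ is a smooth projective degeneration of $S$.

We treat the Lagrangian Grassmannians $\LG(m,2m)$. The case $m=2$ is Brieskorn's theorem for the quadric threefold, and the case $m=3$ can be read off from Mukai's classification in coindex three. We know of no earlier result for $m\geq4$ that does not assume $X$ to be a degeneration of $S$. Our result is the following.

\begin{theorem}\label{main}
Let $X$ be a Fano manifold homeomorphic to $\LG(m,2m)$, where $m\geq2$. Then $X\simeq\LG(m,2m)$ in each of the following cases:
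\begin{enumerate}
\item $X$ is covered by lines.\label{main1}
\item For some covering family of rational curves of least degree, the members through a general point form a connected family.\label{main2}
\item $m\leq4$.\label{main3}
\end{enumerate}
\end{theorem}

A degeneration of $\LG(m,2m)$ is covered by lines, so \ref{main1} contains the theorem of Hwang and Mok for these spaces.

Theorem~\ref{main} does not completely solve Problem~\ref{prob} for $\LG(m,2m)$. One configuration remains, which we have not been able to exclude. It is described in the following more precise form of the theorem.

\begin{theorem}\label{precise}
Let $X$ be a Fano manifold homeomorphic to $\LG(m,2m)$ but not isomorphic to it. Then $m\geq5$, and $X$ is covered by conics but not by lines. In every covering family of conics, the members through a general point are parametrized by a disjoint union of at least two Fano $2m$-folds of index $m+2$ and Picard number one.
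\end{theorem}

Here is an outline of the proof. The topology determines $c_1(X)$ and $\ch_2(X)$. Hence it determines the canonical class of the variety $H$ of minimal rational curves through a general point, in terms of the degree $e$ of these curves. The square of the hyperplane class is divisible by two, and this forces $e=1$ or $e$ even (Section~\ref{pre}).

If $e=1$, then $H$ is a projective space. The same divisibility prevents $H$ from degenerating. This gives a manifold with a $\bP^1$-bundle structure and a $\bP^{m-1}$-bundle structure, to which a theorem of Occhetta, Sol\'a Conde and Wi\'sniewski \cite{OSW} applies (Section~\ref{lines}).

If $e$ is even, we move the relations of the cohomology ring from $X$ to $H$. For $e\geq4$ they survive in the quantum cohomology of $H$ and make the polarization nilpotent, which is impossible (Section~\ref{degree}). For $e=2$ we play them against the automorphism group of $X$, which is large by Riemann--Roch (Section~\ref{conics}).

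The degrees of the relations in the cohomology ring are also compared with the degree of rational curves in \cite[Proposition~1.9]{JL}, for families all of whose members are free. The spectrum of quantum multiplication by divisors is a main tool in the proof of the generalized Mukai conjecture \cite{OA}. Our Proposition~\ref{nonnil} is a statement of that kind, and we claim no originality for it. The use of prolongations comes from \cite{HM3}, and the idea of bounding automorphism groups by linear sections from \cite{FOX}.

\begin{convention}
We work over $\bC$. We fix $m\geq2$ and put $S=\LG(m,2m)$ and $N=\dim S=m(m+1)/2$. The space $\bP(V)$ parametrizes lines in $V$.

On a Fano manifold of Picard number one, degrees are taken with respect to the ample generator of the Picard group. A \emph{line} (resp.\ a \emph{conic}) is a rational curve of degree one (resp.\ two). The generator is not assumed to be very ample.
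\end{convention}

\section{Preliminaries}\label{pre}

\subsection{Consequences of the homeomorphism}

\begin{proposition}\label{top}
Let $X$ be a Fano manifold homeomorphic to $S$, and let $h$ be the ample generator of $\Pic X$. Then the following hold:
\begin{enumerate}
\item There are classes $\sigma_i\in H^{2i}(X,\bZ)$ with $\sigma_1=h$ such that the polynomial $\sigma(t)=1+\sigma_1t+\dots+\sigma_mt^m$ satisfies $\sigma(t)\sigma(-t)=1$. In particular $h^2=2\sigma_2$.\label{top1}
\item $c_1(X)=(m+1)h$ and $\ch_2(X)=h^2/2$.\label{top2}
\item $h^0(X,T_X)\geq2m^2+m$.\label{top3}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sR$ be the tautological subbundle on $S$. Composing the homeomorphism with complex conjugation if necessary, we may assume that $h$ corresponds to $c_1(\sR^*)$. Since $h^N>0$, orientations are then preserved. The class $w_2$ is preserved, and so are the rational Pontryagin classes \cite{No}. Hence so are $\hat A$ and all $\ch_{2i}$.

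\ref{top1} Take for $\sigma_i$ the class corresponding to $c_i(\sR^*)$, and use the exact sequence $0\to\sR\to\cO^{\oplus2m}\to\sR^*\to0$.

\ref{top2} We have $T_S=\Sym^2\sR^*$ and $\ch_2(\sR^*)=0$. This gives $\ch_2(X)=h^2/2$. Write $c_1(X)=(m+1+2a)h$. Then $a$ is an integer, and $a>-m$ because $X$ is Fano. The Todd class is $e^{c_1/2}\hat A$, so by Weyl's dimension formula
\[
1=\chi(\cO_X)=\chi(\cO_S(a))=\prod_{1\leq i\leq j\leq m}\frac{2a+i+j}{i+j}.
\]
The product vanishes for $-m\leq a\leq-1$ and exceeds $1$ for $a>0$. Hence $a=0$.

\ref{top3} The class $\ch(T_X)+\ch(\Omega_X)$ involves only the $\ch_{2i}$. Therefore
\[
\chi(T_X)+\chi(\Omega_X)=\chi(T_S)+\chi(\Omega_S)=2m^2+m-1.
\]
The odd Betti numbers of $X$ vanish, so $\chi(\Omega_X)=-\sum_{q\text{ odd}}h^{1,q}\leq-1$. By Akizuki--Nakano vanishing, $H^i(X,T_X)=0$ for $i\geq2$. Thus $h^0(T_X)\geq\chi(T_X)\geq2m^2+m$.
\end{proof}

\subsection{Minimal rational curves}

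\begin{notation}\label{notH}
Let $X$ be as in Proposition~\ref{top}, and let $e$ be the least degree of a covering family of rational curves. Let $x\in X$ be a general point. A one-pointed stable map of degree $e$ sending the marked point to $x$ has irreducible domain, is birational onto its image, and is free. So the fiber of $\Mbar_{0,1}(X,e)\to X$ over $x$ is a smooth projective variety of pure dimension
\[
d=e(m+1)-2 .
\]
Let $H$ be one of its connected components. Let $\pi\colon U\to H$ be the universal $\bP^1$-bundle, $D\subset U$ the marked section and $u\colon U\to X$ the evaluation.

Let $L$ be the conormal bundle of $D\simeq H$. The tangent map $\tau\colon H\to\bP(T_xX)$ is a finite morphism with $\tau^*\cO(1)=L$ \cite[Theorems~3.3 and 3.4]{Ke}. It is birational onto its image \cite[Theorem~1]{HM2}.
\end{notation}

\begin{proposition}\label{H}
The following hold:
\begin{enumerate}
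\item There are classes $s_i\in H^{2i}(H,\bZ)$ with $s_1=eL$ such that the polynomial $s(t)=1+s_1t+\dots+s_mt^m$ satisfies $s(t)s(-t)=1$.\label{H1}
\item $H$ is a Fano manifold with $-K_H=\frac{e^2+d}{2}L$.\label{H2}
\item If $e$ is odd, then $e=1$ and $(H,L)\simeq(\bP^{m-1},\cO(2))$.\label{H3}
\item If $e$ is even, then $\Pic H=\bZ L$ and $H$ is covered by lines.\label{H4}
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{H1} Put $\xi=[D]+\pi^*L$. Then $\xi|_D=0$ and $\xi^2=\xi\cdot\pi^*L$. If $\gamma\in H^*(X,\bZ)$ has positive degree, then $u^*\gamma$ vanishes on $D$. Hence
\[
u^*\gamma=\xi\cdot\pi^*T(\gamma),\qquad\text{where }T(\gamma)=\pi_*u^*\gamma .
\]
It follows that $T(\gamma\gamma')=L\,T(\gamma)T(\gamma')$. So $1\mapsto1$, $\gamma\mapsto L\,T(\gamma)$ is a ring homomorphism. We put $s_i=L\,T(\sigma_i)$, and note that $T(h)=e$.

\ref{H2} By \cite[Proposition~1.3]{AC} we have $c_1(H)=T(\ch_2(X))+\frac d2L$, and $T(h^2)=e^2L$.

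\ref{H3} Since $e^2L=2T(\sigma_2)$ and $e$ is odd, $L=2L'$ for some $L'\in H^2(H,\bZ)=\Pic H$. Then $-K_H=(e^2+d)L'$. By the Kobayashi--Ochiai theorem, $e=1$ and $(H,L')\simeq(\bP^d,\cO(1))$.

\ref{H4} The index of $H$ is at least $(e^2+d)/2>d/2+1$. So $H$ has Picard number one \cite{Wi}. If $L$ were not the generator, the index would exceed $d+1$. Finally, $H$ is covered by rational curves of anticanonical degree at most $d+1<e^2+d$, and these have degree one.
\end{proof}

\subsection{Characterizations of homogeneous manifolds}
We shall use three known results.

\begin{theorem}[{\cite[Theorem~1.1]{OSW}}]\label{OSW}
Let $P$ be a Fano manifold of Picard number one with an unsplit, covering, complete family of rational curves. Assume that the evaluation morphism is smooth and that all its fibers are rational homogeneous. Then $P$ is rational homogeneous.
\end{theorem}

\begin{theorem}[\cite{Mok,HH}]\label{rec}
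Let $Y$ be a Fano manifold of Picard number one. Assume that its variety of minimal rational tangents at a general point is projectively equivalent to the Segre variety $\bP^1\times\bP^{m-1}\subset\bP^{2m-1}$, with $m\geq3$. Then $Y\simeq\Gr(2,m+2)$.
\end{theorem}

For $\sC\subset\bP(V)$, let $\aut(\hat\sC)\subset\mathfrak{gl}(V)$ be the Lie algebra of linear vector fields tangent to the affine cone $\hat\sC$. Its \emph{prolongation} $\aut(\hat\sC)^{(1)}$ is the space of symmetric bilinear maps $A\colon V\times V\to V$ with $A(v,\cdot)\in\aut(\hat\sC)$ for all $v$.

\begin{theorem}[{\cite[Theorem~7.13]{FH2}, \cite[Section~4]{FH1}}]\label{FH}
Let $\sC\subsetneq\bP(V)$ be smooth, irreducible and nondegenerate, with $\aut(\hat\sC)^{(1)}\neq0$. Then $\sC$ is one of the following:
\begin{enumerate}
\item a quadric, a Segre variety, $\Gr(2,n)$, a second Veronese variety, the spinor tenfold, or the Cayley plane;\label{FH1}
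\item the variety of minimal rational tangents of a symplectic Grassmannian, that is, the closure of the set of points $[u\otimes q+u^2]$ in $\bP(\bC^k\otimes\bC^a\oplus\Sym^2\bC^k)$;\label{FH2}
\item a linear section of $\Gr(2,5)$ of codimension at most $2$, or of the spinor tenfold of codimension at most $3$;\label{FH3}
\item an isomorphic projection of a variety in \ref{FH1} or \ref{FH2} from a center $\bP(\Lambda)$.\label{FH4}
\end{enumerate}
In case \ref{FH4}, if the variety is the Segre variety of $a\times b$ matrices of rank one, then $\Lambda$ lies in a subspace of $(a-1)\times(b-1)$ matrices. If it is $\Gr(2,n)$, then $\Lambda$ lies in $\bigwedge^2\bC^{n-2}$ for some $\bC^{n-2}\subset\bC^n$.
\end{theorem}

\section{Manifolds covered by lines}\label{lines}

The aim of this section is the following.

\begin{theorem}\label{thmlines}
Let $X$ be a Fano manifold homeomorphic to $S$. If $X$ is covered by lines, then $X\simeq S$.
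\end{theorem}

Put $\sM=\Mbar_{0,0}(X,1)$ and $\sU=\Mbar_{0,1}(X,1)$. These are projective schemes, and $\pi\colon\sU\to\sM$ is a $\bP^1$-bundle. Let $u\colon\sU\to X$ be the evaluation.

Put $\lambda=\det\pi_*u^*\cO(h)$, so that $c_1(\lambda)=\pi_*u^*h^2$. This bundle is ample, since a multiple of it is numerically the pullback of the polarization of the Chow variety under a finite map. We have $c_1(\lambda)=2\pi_*u^*\sigma_2$ in $H^2(\sM,\bZ)$. By the Kummer sequence, $\lambda=\sA^{\otimes2}$ for an ample line bundle $\sA$ on $\sM$. By Proposition~\ref{H}~\ref{H3}, every component of a general fiber of $u$ is a $\bP^{m-1}$ on which $\sA$ is $\cO(1)$.

The next lemma extends this to every point of a free line.

\begin{lemma}\label{free}
Let $p\in\sU$ be a pointed free line and put $y=u(p)$. Then the connected component of $u^{-1}(y)$ containing $p$ is isomorphic to $\bP^{m-1}$, and all its members are free.
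\end{lemma}

\begin{proof}
The morphism $u$ is smooth along the locus of free lines. Choose a smooth pointed curve $(B,0)$ and a map from $B$ to this locus which sends $0$ to $p$, and whose general point lies over a general point of $X$. Put $\sU_B=\sU\times_XB$. It is smooth over $B$ along the given section.

Let $W$ be the reduced irreducible component of $\sU_B$ containing the section, and let $\widetilde W$ be its normalization. Then $\widetilde W\to B$ is projective and equidimensional, $\sA$ is relatively ample, and the general polarized fiber is $(\bP^{m-1},\cO(1))$. So $\widetilde W\to B$ is a $\bP^{m-1}$-bundle \cite[Proposition~4.10]{AD}. In particular the fiber $W_0$ is irreducible, and it contains the free line $p$. After shrinking $B$, the locus $\Sigma\subset W$ of non-free lines is a proper closed subset of $W_0$. Thus $\dim\Sigma\leq m-2$.

By deformation theory \cite[I.2.16 and II.1.7]{Ko}, $\sU_B$ is locally cut out by $k$ equations in a smooth variety of dimension $k+m$, for some $k$. By Grothendieck's connectedness theorem \cite[XIII.2.1]{SGA2}, the spectrum of a completed local ring of $\sU_B$ stays connected after removing a closed subset of dimension at most $m-2$. Now $W\setminus\Sigma$ is open and closed in $\sU_B\setminus\Sigma$. Hence $\sU_B$ and $W$ agree as sets near $W_0$.

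It follows that, near $W_0$, the scheme $\sU_B$ is a local complete intersection of dimension $m$. It is smooth outside $\Sigma$, hence normal, hence equal to $\widetilde W$. So $W_0\simeq\bP^{m-1}$ is a connected component of the scheme $u^{-1}(y)$.

The tangent space of $u^{-1}(y)$ at a pointed line $f$ has dimension $m-1+h^1(f^*T_X(-1))$. Therefore every member of $W_0$ is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlines}]
Let $\sM'$ be the normalization of a component of $\sM$ containing free lines, and let $\sU'$ be its universal family. Let $\sU'\to\overline X\to X$ be the Stein factorization of the evaluation.

Let $X'\subset\overline X$ be the open set of points whose fiber in $\sU'$ contains a free line. By Lemma~\ref{free}, such a fiber is a $\bP^{m-1}$ consisting of free lines. Thus $\sU'\to X$ is smooth along it, and $X'\to X$ is \'etale. The image in $\overline X$ of a free line lies in $X'$. Consequently a chain of curves of $\sM'$ starting in $X'$ never leaves $X'$.

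Take the almost holomorphic quotient of $\overline X$ by such chains \cite[IV.4.16]{Ko}, and let $P$ be a general fiber. Then $P$ is a smooth projective subvariety of $X'$ with trivial normal bundle. It is chain connected by an unsplit family, so it is a Fano manifold of Picard number one \cite[IV.3.13.3]{Ko}.

The preimage of $P$ in $\sU'$ is a $\bP^1$-bundle over its image in $\sM'$, and it is smooth over $P$ with fibers $\bP^{m-1}$. Its curves are free in $P$ and have anticanonical degree $m+1$. Their family has the expected dimension $\dim P+m-2$, so it is complete. By Theorem~\ref{OSW}, $P$ is rational homogeneous.

The curves of our family have degree one, so they are lines on $P$. The lines on $P$ through a point therefore form a $\bP^{m-1}$, embedded in the projectivized tangent space by $\cO(2)$. By the description of lines on homogeneous varieties \cite{LM}, this happens only for $P\simeq\LG(m,2m)$. Thus $\dim P=N$ and $P=X'=\overline X$. Since $X$ is simply connected, the finite \'etale map $P\to X$ is an isomorphism.
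\end{proof}

\section{The degree of minimal rational curves}\label{degree}

In this section we draw two obstructions from the identity $s(t)s(-t)=1$.

\subsection{Quantum multiplication}

\begin{proposition}\label{nonnil}
Let $Y$ be a Fano manifold with $\Pic Y=\bZ L$ and $-K_Y=IL$, where $I\geq2$. Assume that $L$ is globally generated and that $Y$ is covered by lines. Then $L$ is not nilpotent in the small quantum cohomology ring of $Y$ at $q=1$.
\end{proposition}

\begin{proof}
For $j\geq1$ put $n_j=Ij-2$ and $a_j=\langle\psi^{n_j}\pt\rangle_{0,1,j}$.

\medskip\noindent
\emph{Step 1. We have $a_j\geq j^{-Ij}$.}
Let $y\in Y$ be general and let $M\subset\Mbar_{0,1}(Y,j)$ be the fiber over $y$. Choose a basis $x_0,\dots,x_r$ of $H^0(Y,L)$ such that $x_1,\dots,x_r$ vanish at $y$.

For $(C,p,f)\in M$, let $C_0$ be the component containing $p$, and let $z$ be an affine coordinate on $C_0\setminus\{p\}$. Replace each tail attached to $C_0$ by a base point whose multiplicity is the degree of the tail. Then the $x_i$ give polynomials $F_0,\dots,F_r$ in $z$, where $F_0$ is monic of degree $j$ and the others have smaller degree. They vary algebraically in families, by Givental's morphism from the graph space to the space of quasi-maps \cite{Gi}.

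Translate $z$ so that the coefficient of $z^{j-1}$ in $F_0$ vanishes. Then the coefficient of $z^{j-k}$ in $F_i$ is a section of $\psi^{\otimes k}$ on $M$, for $1\leq k\leq j$. These sections have no common zero. Indeed, if $f$ does not contract $C_0$, then some $F_i$ with $i>0$ is nonzero. If it does, then $F_0$ has two distinct roots by stability. We obtain a morphism $\Phi$ from $M$ to a weighted projective stack with weights at most $j$, such that $\Phi^*\cO(1)=\psi$.

Let $M^\circ\subset M$ be the locus where $C$ is irreducible. It is not empty, since it contains the covers of a line through $y$. Its members are free, so it is unobstructed of dimension $n_j$. Since $|L|$ defines a finite map, $\Phi$ is quasi-finite on $M^\circ$.

Consider the maps in $M\setminus M^\circ$ of degree $j'<j$ on $C_0$. If $j'\geq1$, then $f|_{C_0}$ is free, and their image under $\Phi$ has dimension at most $(Ij'-2)+(j-j')<n_j$. If $j'=0$, the image has dimension at most $j-2<n_j$. So classes supported on $M\setminus M^\circ$ contribute nothing to $a_j$. Thus $a_j$ is the sum of the nonnegative numbers $\int_W\psi^{n_j}$, where $W$ runs over the components of the closure of $M^\circ$.

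On such a $W$, some $n_j+1$ of our sections are algebraically independent. Counting monomials in them, we see that $\psi$ has volume at least $j^{-(n_j+1)}$ on the coarse space of $W$. The generic stabilizer has order at most $j$. Hence $a_j\geq j^{-(n_j+2)}=j^{-Ij}$.

\medskip\noindent
\emph{Step 2. Comparison of growth rates.}
Define $v(q)=\pt+\sum_{j\geq1}q^jv_j$ in even cohomology by $(v_j,\gamma)=\sum_k\langle\psi^k\pt,\gamma\rangle_{0,2,j}$. Since $L\cup\pt=0$, it solves the quantum differential equation $q\,v'=L*_qv$ \cite[Section~10.2]{CK}. This equation is regular singular at $0$ and has no other finite singularity, so $v$ is entire. By the string equation, $(v,1)=1+\sum a_jq^j$.

Let $\mu$ act on $H^{2k}$ by $k$, and let $A$ be quantum multiplication by $L$ at $q=1$. By homogeneity, $w(t)=t^{\mu}v(t^I)$ satisfies
\[
t\,w'=(\mu+ItA)\,w .
\]
Suppose that $A$ is nilpotent. Then for each $\varepsilon>0$ there is a norm with $\|A\|\leq\varepsilon$. Gronwall's inequality gives $\|w(t)\|\leq ct^c\exp(I\varepsilon t)$ for $t\geq1$, with $c$ depending on $\varepsilon$. On the other hand, Step~1 gives $(w(3j),1)\geq a_j(3j)^{Ij}\geq3^{Ij}$. This is a contradiction for $\varepsilon<(\log3)/3$ and large $j$.
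\end{proof}

\begin{corollary}\label{e2}
In Notation~\ref{notH}, we have $e\leq2$.
\end{corollary}

\begin{proof}
Otherwise $e$ is even and $e\geq4$ by Proposition~\ref{H}. Then $H$ satisfies the assumptions of Proposition~\ref{nonnil}, with
\[
I=\frac{e^2+e(m+1)-2}{2}\geq2m+9 .
\]
The quantum product of two classes whose complex degrees add up to less than $I$ is their cup product. So the identity $s(t)s(-t)=1$ holds in the even quantum cohomology ring. The nonconstant coefficients of an invertible polynomial over a commutative ring are nilpotent. Hence $s_1=eL$ is nilpotent, a contradiction.
\end{proof}

\subsection{The Hodge--Riemann relations}
If $e=2$, then $\dim H=2m$ and $-K_H=(m+2)L$. The argument above no longer applies, but we have the following substitute.

\begin{lemma}\label{HR}
Assume $e=2$. Then it is impossible that each $s_i$ is a sum of classes $L^k\alpha$, with $\alpha$ real and primitive of type $(j,j)$ and $j$ even.
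\end{lemma}

\begin{proof}
Suppose the contrary. Define a linear form $\varphi$ on even cohomology by
\[
\varphi(\gamma)=\frac{\int_H\gamma L^{2m-k}}{\int_HL^{2m}}\qquad(\gamma\in H^{2k}).
\]
Let $\gamma$ be a real linear combination of $1,s_1,\dots,s_m$. Write $\gamma=\sum L^k\alpha_{j,k}$ with $\alpha_{j,k}$ primitive of type $(j,j)$, and put $\alpha_j=\sum_k\alpha_{j,k}$. Only terms with $j+k\leq m$ occur. Primitive classes of different degrees are orthogonal, so $\varphi(\gamma^2)=\sum_j\varphi(\alpha_j^2)$. Each term is nonnegative by the Hodge--Riemann relations, because $j$ is even. The term with $j=0$ is $\varphi(\gamma)^2$. Hence $\varphi(\gamma^2)\geq\varphi(\gamma)^2$.

For real $t$, write $s(\sqrt{-1}\,t)=A(t)+\sqrt{-1}\,B(t)$ with $A$ and $B$ real. Then $A^2+B^2=1$, and so $\varphi(A)^2+\varphi(B)^2\leq1$ for all $t$. But $\varphi(B)=2t+\cdots$ is a nonconstant polynomial. This is a contradiction.
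\end{proof}

\begin{corollary}\label{notGr}
Assume $e=2$. Then $m\geq5$ and $H\not\simeq\Gr(2,m+2)$.
\end{corollary}

\begin{proof}
The cohomology of $\Gr(2,m+2)$ is algebraic, and $b_{2j}=\lfloor j/2\rfloor+1$ for $j\leq m$. So its primitive classes have type $(j,j)$ with $j$ even, and Lemma~\ref{HR} excludes it.

Since $\tau$ is finite, $2m\leq N-1$. Thus $m\geq4$. Suppose that $m=4$. The space $H^6(X)$ has dimension two and contains $h^3$, so by Hodge symmetry it has type $(3,3)$. Then $T(\sigma_3)$ has type $(2,2)$. As $b_2(H)=1$, it is the sum of a multiple of $L^2$ and a primitive class. We have
\[
s_1=2L,\qquad s_2=2L^2,\qquad s_3=L\,T(\sigma_3),\qquad s_4=s_1s_3-s_2^2/2 .
\]
This contradicts Lemma~\ref{HR}.
\end{proof}

\section{Manifolds covered by conics}\label{conics}

Throughout this section we assume $e=2$, so that $m\geq5$. We first show that $H$ has few vector fields, and then deduce the same for $X$.

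\subsection{Vector fields on $H$}
Let $\alpha\in H$ be a general point, and put $V=T_\alpha H$. Let $\sC\subset\bP(V)=\bP^{2m-1}$ be the variety of tangent directions of the lines on $H$ through $\alpha$.

\begin{lemma}\label{C}
The variety $\sC$ is smooth, irreducible and nondegenerate of dimension $m$. It is not the Segre variety $\bP^1\times\bP^{m-1}$, and $\aut(\hat\sC)^{(1)}=0$.
\end{lemma}

\begin{proof}
The lines through $\alpha$ are free, so they form a smooth projective family of dimension $m$. The map $\tau$ is an embedding near $\alpha$, and it sends them isomorphically onto lines of $\bP(T_xX)$. Hence they are determined by their tangent directions at $\alpha$. Their normal bundles inject into sums of copies of $\cO(1)$, so they are sums of copies of $\cO(1)$ and $\cO$. Thus the tangent map of the family is an embedding \cite[Proposition~1.4]{Hw}, and $\sC$ is smooth of pure dimension $m$.

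Two $m$-dimensional subvarieties of $\bP^{2m-1}$ meet, so $\sC$ is irreducible. A smooth irreducible variety of minimal rational tangents, on a Fano manifold $H$ of Picard number one, is nondegenerate if its dimension is at least $\frac12\dim H$. This is proved in \cite[Propositions~2.2, 2.4 and 2.6]{Hw}. By Theorem~\ref{rec} and Corollary~\ref{notGr}, $\sC$ is not $\bP^1\times\bP^{m-1}$.

Suppose that $\aut(\hat\sC)^{(1)}\neq0$. We go through Theorem~\ref{FH}, recalling that $\sC$ has dimension $m\geq5$ and spans $\bP^{2m-1}$. A comparison of dimensions excludes quadrics, the spinor tenfold, the Cayley plane and its projections, and case \ref{FH3}. The $m$-dimensional Veronese variety and the $m$-dimensional varieties in \ref{FH2} have secant varieties of dimension $2m$. So neither they nor their isomorphic projections lie in $\bP^{2m-1}$.

Suppose that $\sC$ comes from the Segre variety of $a\times b$ matrices. Then $m=a+b-2$, and $a,b\geq3$ by what we have just shown. The center has $\dim\Lambda=ab-2m=(a-2)(b-2)>0$, and it contains no nonzero matrix of rank at most two. Since it lies in a space of $(a-1)\times(b-1)$ matrices, $\dim\Lambda\leq(a-3)(b-3)$. This is absurd.

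Suppose that $\sC$ comes from $\Gr(2,n)$. Then $m=2n-4$ and $\dim\Lambda=\binom n2-4n+8$. This forces $n\geq7$ and $\Lambda\neq0$. The space $\Lambda\subset\bigwedge^2\bC^{n-2}$ meets the cone of forms of rank at most four only in $0$, and this cone has dimension $4n-18$. So $\dim\Lambda\leq\binom{n-2}2-4n+18$. This gives $2n-3\leq10$, a contradiction.
\end{proof}

\begin{lemma}\label{autC}
We have $\dim\aut(\hat\sC)\leq m^2+2$.
\end{lemma}

\begin{proof}
For $z\in\sC$, let $\hat T_z\subset V$ be the affine tangent space. It has dimension $m+1$. No nonzero vector lies in all $\hat T_z$, because $\sC$ is not a cone. Hence a nonzero intersection of general spaces $\hat T_z$ drops in dimension when we intersect it with one more.

Two general spaces $\hat T_z$ meet in dimension at most $m-1$. Otherwise they would all contain a common subspace of dimension $m$, or all lie in a subspace of dimension $m+2<2m$, and both are impossible. It follows that $m+1$ general spaces $\hat T_z$ meet only in $0$.

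Let $V_0\subset V$ be a general subspace of dimension $m+1$. Then $C=\sC\cap\bP(V_0)$ is a smooth irreducible curve spanning $\bP(V_0)$, and it passes through $m+1$ general points of $\sC$. Suppose that $v\in\aut(\hat\sC)$ vanishes on $V_0$. For $z\in C$ we have $V=V_0+\hat T_z$ and $v(\hat T_z)\subset\hat T_z$. So $v(V)\subset\hat T_z$ for all $z\in C$, and $v=0$.

Thus the stabilizer of $V_0$ in $\aut(\hat\sC)$, taken modulo scalars, acts faithfully on $C$. If it had dimension three, $C$ would be a rational normal curve of degree $m$. Then $\sC$ would be a smooth $m$-fold of minimal degree in $\bP^{2m-1}$, that is, $\bP^1\times\bP^{m-1}$. Hence it has dimension at most two, and
\[
\dim\aut(\hat\sC)\leq\dim\Gr(m+1,2m)+2+1=m^2+2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{autH}
No nonzero vector field on $H$ vanishes to order two at a general point. Moreover $h^0(H,T_H)\leq m^2+2m+2$.
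\end{proposition}

\begin{proof}
The leading term of a vector field vanishing to order $k+1\geq2$ at $\alpha$ lies in the $k$-th prolongation of $\aut(\hat\sC)$ \cite[Section~1]{HM3}. All these prolongations vanish, because the first one does. So the vector fields vanishing at $\alpha$ inject into $\aut(\hat\sC)$, and we apply Lemma~\ref{autC}.
\end{proof}

\subsection{Vector fields on $X$}
Fix a covering irreducible component of the space of conics, with universal family $\sU\to X$. In this subsection we assume that the fiber $H_y$ over a general point $y\in X$ is connected.

Put $\fg=H^0(X,T_X)$. The subalgebra $\fg_y$ of fields vanishing at $y$ acts on $H_y$. Let $\fk_y$ be the kernel of this action.

\begin{proposition}\label{kernel}
For general $y$ we have $\dim\fk_y\leq2$.
\end{proposition}

\begin{proof}
A field $v\in\fk_y$ induces on the normalization of each conic through $y$ a vector field vanishing at the marked point. Its eigenvalue there is a regular function on $H_y$, hence a constant. Let $\fk'_y\subset\fk_y$ be the subspace on which this constant is zero. It has codimension at most one. For $v\in\fk'_y$ the induced fields vanish to order two, and so they define a section $\ell(v)\in H^0(H_y,L)$. It suffices to prove that $\ell$ has rank at most one and is injective.

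Let $\sU^0\subset\sU$ be a dense open set of pairs $(y,C)$ with the following properties:
\begin{itemize}
\item $y$ is general;
\item no nonzero field on $H_y$ vanishes to order two at $[C]$;
\item the normalization $f\colon\bP^1\to C$ satisfies $f^*T_X=\cO(2)\oplus\cO(1)^{\oplus2m}\oplus\cO^{\oplus(N-2m-1)}$.
\end{itemize}
It exists by Proposition~\ref{autH} and \cite[IV.2.9]{Ko}. Let $T_C^+$ be the ample part of $f^*T_X$. Its fiber at $y$ lies in the span of the tangent directions of the conics through $y$. So the differential of any $v\in\fk'_y$ vanishes on this fiber.

\medskip\noindent
\emph{Claim.} Let $(y,C)\in\sU^0$. Suppose that $v\in\fg$ vanishes along $C$, and that its differential $dv$ vanishes on $T_C^+$ at one point. Then $v\in\fk'_y$, and $dv$ vanishes on $T^+_C$ everywhere.

\medskip
Indeed, $dv$ is an endomorphism of $f^*T_X$. It preserves $T_C^+$ and kills $T_{\bP^1}$. The induced endomorphism of $T_C^+/T_{\bP^1}\simeq\cO(1)^{\oplus2m}$ is a constant matrix, so it is zero. The tangent space of $H_y$ at $[C]$ is $H^0\bigl((T_C^+/T_{\bP^1})(-y)\bigr)$. Hence the field induced by $v$ on $H_y$ vanishes to order two at $[C]$, and so it is zero. Thus $v\in\fk_y$, and $v\in\fk_y'$ because $v$ vanishes along $C$. The same holds at a general point of $C$, which proves the claim.

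\medskip\noindent
\emph{The rank of $\ell$ is at most one.}
Suppose not. Then for general $[C]\in H_y$ there is $v\in\fk'_y$ such that $\ell(v)$ vanishes at $[C]$ with nonzero differential. The field $v$ vanishes along $C$, so by the claim $dv$ vanishes on $T_C^+$. At a general point of $C$, the space $T_C^+$ is the image of the differential of the evaluation map on the universal family over $H_y$. So the pullback of $v$ to this family vanishes to order two along the fiber over $[C]$. This contradicts the choice of $v$.

\medskip\noindent
\emph{The map $\ell$ is injective.}
By the previous step we may shrink $\sU^0$ so that, for $(y,C)\in\sU^0$, no nonzero element of $\ell(\fk'_y)$ vanishes at $[C]$. Let $x$ be general, and let $v\in\fk'_x$ satisfy $\ell(v)=0$. Call a point \emph{null} if $v$ vanishes along all conics of our family through it. Then $x$ is null.

Suppose that $y$ is null and that $(y,C)$ and $(y',C)$ lie in $\sU^0$. Then $v$ vanishes along $C$, and $dv$ vanishes on $T_C^+$ at $y$. By the claim, $v\in\fk'_{y'}$. The corresponding section on $H_{y'}$ vanishes at $[C]$, so it is zero. Thus $y'$ is null.

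It follows that the end points of general chains of conics starting at $x$ are null. These end points are dense in $X$. Otherwise, since the $H_y$ are irreducible, the closures of the sets of end points would be the fibers of a nonconstant rational map contracting the general conic \cite[IV.4]{Ko}. A general conic is free and misses the indeterminacy locus. So some nonzero effective divisor would have degree zero on it, which is impossible in Picard number one. Hence $v=0$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorems~\ref{main} and \ref{precise}]
Let $X$ be a Fano manifold homeomorphic to $S$ but not isomorphic to it. By Theorem~\ref{thmlines} and Corollary~\ref{e2}, we have $e=2$. By Corollary~\ref{notGr}, $m\geq5$. By Proposition~\ref{H}, each component of the space of conics through a general point is a Fano $2m$-fold of index $m+2$ and Picard number one.

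Suppose that, in some covering family, the conics through a general point $y$ form a connected family. By Propositions~\ref{autH} and \ref{kernel},
\[
\dim\fg\leq N+h^0(H_y,T_{H_y})+\dim\fk_y\leq N+m^2+2m+4 .
\]
By Proposition~\ref{top}~\ref{top3}, $\dim\fg\geq2m^2+m$. Together these give $m^2-3m-8\leq0$, which is false for $m\geq5$. This proves Theorem~\ref{precise}, and Theorem~\ref{main} follows from it.
\end{proof}

\end{document}
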